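\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\disc}{disc}

\title[Stable rationality and del Pezzo fibrations]
{Stable rationality in families of quartic del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

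\begin{document}

\begin{abstract}
For every even $h\ge 14$, we construct a smooth family of quartic del Pezzo
fibrations of height $h$ in which a special member is stably rational and the
very general member is not. We prove the analogous statement for the
decomposition of the diagonal of conic bundles over the plane, in every
discriminant degree at least six.
\end{abstract}

\maketitle

\section{Introduction}
The specialization method \cite{voisin}, \cite{CTP} shows that the very general
member of many families of rationally connected complex threefolds is not stably
rational. It leaves open whether such a family has any stably rational member.
Hassett, Kresch, and Tschinkel \cite{HKT-fam} found a family that does,
consisting of conic bundles over quintic del Pezzo surfaces and their
degenerations. Cubic threefolds give another, by the work of Engel, de Gaay
Fortman, and Schreieder \cite{EGFS} and of Tschinkel and Zhang \cite{TZ}.

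We answer this question for threefolds fibered over $\bP^1$ in quartic del Pezzo
surfaces. The nondegenerate fibrations (see Section~\ref{sect:recall}) have one
numerical invariant, an even integer $h$ called the height. Those with $h\le 12$
are rational or birational to cubic threefolds. For each even $h\ge 14$ they form
one irreducible family \cite{HKT-moduli}, whose very general member is not
stably rational \cite{HT}. Stable rationality fails to be a deformation invariant
in every one of these cases.

\begin{theo}
\label{theo:main}
Let $h\ge 14$ be even. There is a smooth projective family $\cX\ra B$, over a
smooth connected complex curve, of quartic del Pezzo fibrations of height $h$ and
Picard rank two, such that
\begin{itemize}
\item some fiber $\cX_{b_0}$ is stably rational;
\item the very general fiber is nondegenerate and is not stably rational;
\item no fiber is rational.
\end{itemize}
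Consequently, every nondegenerate quartic del Pezzo fibration of height at least
$14$ is deformation equivalent to a stably rational threefold.
\end{theo}

The same equations make sense for conic bundles with more degenerate fibers.
Recall that a smooth projective variety is \emph{universally $\CH_0$-trivial} if
the degree map on $\CH_0$ is an isomorphism after every field extension.
Equivalently, it has an integral decomposition of the diagonal.

\begin{theo}
\label{theo:plane}
Let $d\ge 6$. There is a smooth projective family, over a smooth connected
complex curve, of standard conic bundles over $\bP^2$ with discriminant of degree
$d$, such that some fiber is universally $\CH_0$-trivial and the very general
fiber is not.
\end{theo}

For cubic threefolds, which correspond to $d=5$, this behavior is known from
\cite{VoisinJEMS} and \cite{EGFS}.

As in \cite{BCTSSD}, \cite{HKT-fam}, and \cite{TZ}, stable rationality comes from
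a generic fiber that is stably rational over $\bC(t)$. The criterion we use is
due to Tschinkel and Zhang. For a minimal surface it forces the monodromy group to
have order at most $24$, whereas nondegenerate fibrations have monodromy of order
$1920$. Our task is to realize such a small group in each height, on a
\emph{smooth} threefold that deforms to a nondegenerate one. We do this with
equations built from a Chebyshev polynomial. The identity behind them appears in
the cubic hypersurfaces of \cite[Sect.~5]{TZ}, and the use of dihedral Galois
groups goes back to \cite{BCTSSD}.

Section~\ref{sect:recall} collects the results we need on quartic del Pezzo
surfaces and fibrations. In Section~\ref{sect:galois} we analyze a class of conic
bundle surfaces that become rational over extensions of coprime degrees. The
stably rational threefolds are constructed in Section~\ref{sect:construct} and
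deformed to nondegenerate fibrations in Section~\ref{sect:deform}. The two
theorems are proved in Sections~\ref{sect:proof} and~\ref{sect:plane}.
Section~\ref{sect:limit} describes what remains open.

\section{Recollections on quartic del Pezzo fibrations}
\label{sect:recall}

Let $F$ be a field of characteristic zero. A smooth projective geometrically
rational surface $S$ over $F$ satisfies condition (H1) if
$$
H^1(F',\Pic(\bar S))=0\quad\text{for all finite extensions } F'/F.
$$
These groups are birational invariants of $S_{F'}$, and they vanish when $S_{F'}$
is rational.

\begin{theo}\cite[Cor.~1.2]{TZ}
\label{theo:TZ}
A smooth quartic del Pezzo surface over $F$ that has an $F$-point and satisfies
{\rm (H1)} is stably rational over $F$.
\end{theo}

Let $Z\ra\bP^1$ be a smooth conic bundle surface over $F$. The degenerate fiber
over a closed point is \emph{split} if its two components are defined over the
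residue field of that point. One of them may then be contracted over $F$. A conic
bundle with at most three degenerate geometric fibers has $K_Z^2\ge 5$, and is
therefore rational if it has a rational point \cite[Sect.~4]{Isk}.

A smooth quartic del Pezzo surface is the base locus of a pencil of quadrics in
$\bP^4$. The determinant of the pencil is a binary quintic form. Its roots give
five quadrics of rank four, each with two rulings. Label the resulting ten classes
of conics by $\pm e_1,\ldots,\pm e_5$. Galois and monodromy groups act on them
through the Weyl group $\mathsf W(D_5)$, generated by the reflections in the
roots $\pm e_i\pm e_j$.

By a \emph{quartic del Pezzo fibration} we mean a flat morphism $\pi:X\ra\bP^1$
from a smooth projective complex threefold, whose fibers are normal complete
intersections of two quadrics in $\bP^4$. Its \emph{height} is
$h=\deg c_1(\omega_\pi)^3$. The binary quintics of the fibers define the
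\emph{spectral curve} in a Hirzebruch surface. Their \emph{discriminant} is a form
of degree $2h$ on $\bP^1$; see \cite{HKT-moduli} and \cite{HT}. The fibration is
\emph{nondegenerate} if
\begin{itemize}
\item the discriminant is square-free, so that there are $2h$ singular fibers,
each with one node;
\item the monodromy group is $\mathsf W(D_5)$.
\end{itemize}
In this case $X$ has Picard rank two and topological Euler characteristic
$\chi(X)=16-2h$.

\begin{theo}\cite{HKT-moduli}, \cite[Thm.~2]{HT}
\label{theo:HT}
For even $h\ge 14$, the moduli space of nondegenerate quartic del Pezzo fibrations
of height $h$ is irreducible, and its very general member is not stably rational.
\end{theo}

\begin{theo}\cite{Alexeev}
\label{theo:alexeev}
A quartic del Pezzo fibration $X$ of Picard rank two with
$\chi(X)\notin\{0,-4,-8\}$ is not rational.
\end{theo}

\section{Analysis of dihedral conic bundles}
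\label{sect:galois}

Fix an odd integer $n\ge 3$. Define Chebyshev polynomials $T,U\in\bZ[x,m]$ by
\begin{equation}
\label{eqn:cheb}
(x+\delta)^n=T(x,m)+\delta\, U(x,m),\qquad \delta^2=x^2-m.
\end{equation}
They satisfy
\begin{equation}
\label{eqn:pell}
T^2-(x^2-m)U^2=m^n,\qquad \partial T/\partial x=nU.
\end{equation}
For $n=3$ we have $T=4x^3-3mx$.

Let $F$ be a field containing $\bC$. Given $u,v,s,g\in F$, put
\begin{equation}
\label{eqn:notation}
m=uv,\qquad c(x)=sT(x,m)+g,\qquad R=g^2-s^2m^n,
\end{equation}
and assume $smR\neq 0$. Note that $R=c(\sqrt m)\,c(-\sqrt m)$. Consider the conic
bundle $Z\ra \bP^1_x$ given by
\begin{equation}
\label{eqn:Z}
u\xi^2+2x\,\xi\eta+v\eta^2+c(x)\zeta^2=0 .
\end{equation}
To extend it over $x=\infty$, divide by $x$ and replace $\zeta$ by
$x^{(1-n)/2}\zeta$. The fiber there is the smooth conic
$2\xi\eta+2^{n-1}s\zeta^2=0$. In particular $Z(F)\neq\emptyset$.

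\begin{prop}
\label{prop:coprime}
The surface $Z$ is smooth. It becomes rational over an extension of $F$ of odd
degree, and also over an extension whose degree is a power of $2$.
\end{prop}

\begin{proof}
Since $c$ has odd degree, it has a root $\theta_0$ of odd degree over $F$. Choose
$\delta_0$ with $\delta_0^2=\theta_0^2-m$ and put $\rho=\theta_0+\delta_0$, so
that $m/\rho=\theta_0-\delta_0$. Let $\omega\in\bC$ be a primitive $n$th root of
unity. For $j\in\bZ/n\bZ$ set
$$
\theta_j=\tfrac12(\omega^j\rho+\omega^{-j}m/\rho),\qquad
\delta_j=\tfrac12(\omega^j\rho-\omega^{-j}m/\rho).
$$
Then $\delta_j^2=\theta_j^2-m$. By \eqref{eqn:cheb}, the value $T(\theta_j,m)$ is
independent of $j$, so each $\theta_j$ is a root of $c$. Now \eqref{eqn:pell}
gives
\begin{equation}
\label{eqn:sqrtR}
R=\big(s\,\delta_j\,U(\theta_j,m)\big)^2.
\end{equation}
Hence $\delta_j\neq 0$ for all $j$. If $\theta_i=\theta_j$ with $i\neq j$, then
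$\omega^{i+j}\rho^2=m$, so $\delta_l=0$ for the index $l$ with $2l=i+j$. Thus the
$\theta_j$ are distinct. The determinant $(m-x^2)c(x)$ of \eqref{eqn:Z} therefore
has simple roots, and $Z$ is smooth. The components of the fiber over $\theta_j$
are defined over $F(\theta_j,\delta_j)$.

Write $\alpha_j=(\omega^j+\omega^{-j})/2$ and $\beta_j=(\omega^j-\omega^{-j})/2$.
We have
$$
\theta_j=\alpha_j\theta_0+\beta_j\delta_0,\qquad
\delta_j=\beta_j\theta_0+\alpha_j\delta_0 .
$$
For $j\ne 0$ the constant $\beta_j$ is nonzero, because $n$ is odd, and so
$\delta_j\in F(\theta_0,\theta_j)$. Over $F(\theta_0)$, then, all degenerate
fibers are split except possibly those over $\theta_0$ and $\pm\sqrt m$. After
contraction we get a conic bundle with a rational point and at most three
degenerate geometric fibers. It is rational.

By \eqref{eqn:sqrtR} we also have $\delta_j\in F(\sqrt R,\theta_j)$. So the fibers
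over the roots of $c$ are split over $F(\sqrt R)$. The fibers over $\pm\sqrt m$
are split after adjoining three more square roots. Over the resulting field $Z$ is
rational, for the same reason as before.
\end{proof}

\begin{coro}
\label{coro:H1}
The surface $Z$ satisfies {\rm (H1)} and is universally $\CH_0$-trivial.
\end{coro}

\begin{proof}
Proposition~\ref{prop:coprime} applies over any extension $F'/F$. By restriction
and corestriction, $H^1(F',\Pic(\bar Z))$ and the degree zero part of
$\CH_0(Z_{F'})$ are annihilated both by an odd integer and by a power of $2$.
The degree map is surjective since $Z(F)\neq\emptyset$.
\end{proof}

From now on $F=\bC(t)$, and $u,v,s,g$ are binary forms in $t_0,t_1$, which we
dehomogenize when convenient. Their degrees satisfy
\begin{equation}
\label{eqn:degrees}
\deg m=2e,\qquad \deg s=\sigma,\qquad \deg g=\sigma+ne,
\end{equation}
for integers $e,\sigma\ge 0$ that are not both zero. We require that
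\begin{equation}
\label{eqn:generic}
\text{the binary form } smR \text{ is square-free.}
\end{equation}
This implies that $g$ is coprime to $sm$. To achieve it, choose $suv$
square-free, choose $g_0$ coprime to $suv$, and let $g$ be a general scalar
multiple of $g_0$. Then $R$ is a general member of the base point free pencil
spanned by $g_0^2$ and $s^2m^n$.

\begin{lemm}
\label{lemm:transverse}
Let $t$ be an affine coordinate on either standard chart of $\bP^1$. Under
\eqref{eqn:generic}, the curves $C=\{c=0\}$ and $D=\{x^2=m\}$ in $\bA^2_{t,x}$ are
smooth and meet transversally.
\end{lemm}

\begin{proof}
The curve $D$ is smooth because $m$ is square-free. By \eqref{eqn:pell},
\begin{equation}
\label{eqn:key}
c\cdot(g-sT)+s^2U^2\cdot(x^2-m)=R .
\end{equation}
At a point of $C$ we have $s\neq 0$. If $\partial c/\partial x=nsU$ vanishes
there, then $U=0$. So \eqref{eqn:key} gives $R=0$ and $(g-sT)\,dc=dR\neq 0$.
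Hence $C$ is smooth.

At a point of $C\cap D$ we have $R=0$, so $m\ne 0$ and $x\neq 0$. Thus $dR$ and
$d(x^2-m)$ are linearly independent there. By \eqref{eqn:key}, both lie in the
span of $dc$ and $d(x^2-m)$.
\end{proof}

\section{Construction of examples}
\label{sect:construct}

In this section and the next, $n=3$.

\subsection{The equations}
Given an even $h\ge 14$, choose integers $e,\sigma,p,q\ge 0$ as follows:
$$
\begin{array}{c|ccc}
h \bmod 8 & e & \sigma & (p,q)\\ \hline
0 & 0 & h/4 & (0,0)\\
2 & 1 & (h-10)/4 & (1,1)\\
4 & 2 & (h-20)/4 & (2,2)\\
6 & 1 & (h-10)/4 & (0,2)
\end{array}
$$
In each case
$$
h=10e+4\sigma,\qquad p+q=2e,\qquad p\equiv q\equiv\sigma+e \pmod 2 .
$$
Take $u,v,s,g$ of degrees $p,q,\sigma,\sigma+3e$, satisfying \eqref{eqn:generic}.

Let $P\ra\bP^1$ be the $\bP^4$-bundle with the following bigraded homogeneous
coordinates:
$$
\begin{array}{cc|ccccc}
t_0&t_1&w&x&\xi&\eta&y\\ \hline
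1&1&0&e&\frac{\sigma+3e-p}{2}&\frac{\sigma+3e-q}{2}&\sigma+2e\\[2pt]
0&0&1&1&1&1&1
\end{array}
$$
Define $X_0\subset P$ by the vanishing of
\begin{align*}
Q_1&=2\xi\eta+4sx^2-yw,\\
Q_2&=u\xi^2+v\eta^2-3sm\,xw+gw^2+xy .
\end{align*}
These forms have bidegrees $(\sigma+2e,2)$ and $(\sigma+3e,2)$.

\subsection{The spectral curve}
The variable $y$ enters $\lambda Q_1+Q_2$ only through the term $y(x-\lambda w)$.
So this quadratic form is the orthogonal sum of a hyperbolic plane and its
restriction to $x=\lambda w$, $y=0$, which is
\begin{equation}
\label{eqn:ternary}
u\xi^2+2\lambda\,\xi\eta+v\eta^2+c(\lambda)w^2,\qquad
c(\lambda)=4s\lambda^3-3sm\lambda+g .
\end{equation}
Up to a constant, the quintic of the pencil is $(\lambda^2-m)c(\lambda)$. It does
not vanish identically over any point of $\bP^1$, since $s$ and $g$ are coprime.
Thus each fiber of $X_0\ra\bP^1$ lies on a smooth quadric. As $Q_1$ and $Q_2$ are
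nowhere proportional, each fiber is a complete intersection, and $X_0$ is flat
over $\bP^1$. We have $\disc(c)=-432s^2R$. The discriminant of the quintic is
therefore a constant multiple of
\begin{equation}
\label{eqn:disc0}
s^2\,m\,R^3,
\end{equation}
which has degree $8\sigma+20e=2h$.

\subsection{Smoothness and stable rationality}

\begin{prop}
\label{prop:X0}
The threefold $X_0$ is smooth, and $X_0\ra\bP^1$ is a quartic del Pezzo fibration
of height $h$. Moreover, $X_0$ is stably rational.
\end{prop}

\begin{proof}
A point of $X_0$ is singular on its fiber when it lies in the vertex of a quadric
$Q$ of the pencil. It is singular on $X_0$ when, in addition,
$\partial Q/\partial t$ vanishes there for some such $Q$. Primes denote
derivatives in $t$.

Suppose first that $Q=Q_1$. Then $s=0$ and $\xi=\eta=y=w=0$. At this point
$\partial Q/\partial t=4s'x^2\neq 0$.

Now let $Q=\lambda Q_1+Q_2$. Its vertex is given by
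$$
x=\lambda w,\qquad y=(3sm-8s\lambda^2)w,\qquad c(\lambda)w=0,
$$
$$
u\xi+\lambda\eta=\lambda\xi+v\eta=0 .
$$
On the vertex,
\begin{equation}
\label{eqn:vertex}
Q_1=2\xi\eta+\frac{\partial c}{\partial\lambda}\,w^2,\qquad
\frac{\partial Q}{\partial t}
=u'\xi^2+v'\eta^2+\frac{\partial c}{\partial t}\,w^2 .
\end{equation}
Consider a point of the vertex with $Q_1=0$. There are three cases.
\begin{itemize}
\item Suppose $w=0$. Then $x=y=0$, and exactly one of $\xi,\eta$ vanishes, say
$\eta$. It follows that $u=0$ and $\partial Q/\partial t=u'\xi^2\neq 0$.
\item Suppose $w=1$ and $\xi=\eta=0$. Then $c=\partial c/\partial\lambda=0$. Since
$C$ is smooth, $\partial Q/\partial t=\partial c/\partial t\neq 0$.
\item Suppose $w=1$ and $(\xi,\eta)\neq(0,0)$. Then $(t,\lambda)\in C\cap D$, so
$\lambda\neq 0$, and $(\xi^2,\xi\eta,\eta^2)=\kappa\,(v,-\lambda,u)$ for some
$\kappa$. By \eqref{eqn:vertex}, $\partial c/\partial\lambda=2\kappa\lambda$,
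which determines $\kappa$. If $\partial Q/\partial t$ vanished, we would also have
$\partial c/\partial t=-\kappa m'$, hence $dc=\kappa\, d(\lambda^2-m)$. This
contradicts Lemma~\ref{lemm:transverse}.
\end{itemize}
Thus $X_0$ is smooth. Each case yields finitely many points in a given fiber, so
the fibers have isolated singularities and are normal. The height is read off from
\eqref{eqn:disc0}.

The generic fiber $S$ is a smooth quartic del Pezzo surface over $\bC(t)$. It has
the rational point $w=x=\xi=\eta=0$. Setting $w=1$ and eliminating $y$ by means of
$Q_1$, we obtain equation \eqref{eqn:Z} with $\zeta=1$. So $S$ is birational to
$Z$, and satisfies (H1) by Corollary~\ref{coro:H1}. By Theorem~\ref{theo:TZ}, $S$
is stably rational over $\bC(t)$. Hence $X_0$ is stably rational over $\bC$.
\end{proof}

\section{Deformation to nondegenerate fibrations}
\label{sect:deform}

Choose binary forms $a$ and $b$, coprime to $sR$, of degrees $\sigma+2e$ and
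$(\sigma+3e+p)/2$. For $(\eps,\nu)\in\bA^2$, define $X_{\eps,\nu}\subset P$ by
$$
Q_1=0,\qquad Q_2-3\eps a\,xw+2\nu b\,\xi w=0 .
$$
Over a Zariski open neighborhood of the origin, this is a smooth family of quartic
del Pezzo fibrations of height $h$, with central member $X_0$. Computing as for
\eqref{eqn:ternary}, we find that the quintic of $X_{\eps,\nu}$ is
\begin{equation}
\label{eqn:quintic}
(\lambda^2-m)\,c_\eps(\lambda)+\nu^2b^2v,\qquad
c_\eps(\lambda)=4s\lambda^3-3(sm+\eps a)\lambda+g .
\end{equation}

\subsection{The discriminant}

\begin{prop}
\label{prop:squarefree}
For $0<|\nu|\ll|\eps|\ll 1$, the discriminant of $X_{\eps,\nu}$ is square-free.
\end{prop}

\begin{proof}
First take $\nu=0$. We have $\disc(c_\eps)=432\,s\,G_\eps$, and the resultant of
$\lambda^2-m$ and $c_\eps$ is $R_\eps$, where
$$
G_\eps=(sm+\eps a)^3-sg^2,\qquad R_\eps=g^2-m(sm-3\eps a)^2 .
$$
So the discriminant of $X_{\eps,0}$ is a constant multiple of
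$m\,s\,G_\eps R_\eps^2$.

Since $G_0=-sR$ and $R_0=R$, each of the four forms $m,s,G_\eps,R_\eps$ is
square-free for small $\eps$. We claim that they are pairwise coprime for small
$\eps\neq0$. By \eqref{eqn:generic}, only two coincidences need to be excluded.
The first is a common zero of $s$ and $G_\eps$; but $G_\eps=\eps^3a^3\neq 0$ at
the zeros of $s$. The second is a common zero of $G_\eps$ and $R_\eps$ near a zero
of $R$. It is excluded by the identity
$$
G_\eps+sR_\eps=\eps a\,(3sm-\eps a)^2,
$$
whose right side does not vanish near the zeros of $R$.

Fix such an $\eps$ and let $\nu$ vary. Simple zeros of the discriminant stay
simple. It remains to consider a zero of $R_\eps$, which we place at $t=0$. There
the quintic of $X_{\eps,0}$ has three simple roots and one double root. Near the
double root it is a unit times $(\lambda-\lambda_1(t))(\lambda-\lambda_2(t))$.
Here $\lambda_1$ is a root of $\lambda^2-m$ and $\lambda_2$ is a root of $c_\eps$.
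Both are holomorphic, and $\lambda_1-\lambda_2$ has a simple zero at $t=0$. Our
point is close to a zero of $R$, so $b^2v$ does not vanish there. By Weierstrass
preparation, the discriminant of \eqref{eqn:quintic} is locally a unit times
$$
(\lambda_1(t)-\lambda_2(t))^2+\nu^2\phi(t,\nu),\qquad \phi(0,0)\neq 0 .
$$
For small $\nu\neq 0$ this has two distinct zeros near $t=0$.
\end{proof}

\subsection{The monodromy}

\begin{prop}
\label{prop:nondeg}
For $0<|\nu|\ll|\eps|\ll 1$, the fibration $X_{\eps,\nu}$ is nondegenerate.
\end{prop}

\begin{proof}
Let $\Gamma\subset\mathsf W(D_5)$ be the monodromy group. By
Proposition~\ref{prop:squarefree} and the Picard--Lefschetz formula, $\Gamma$ is
generated by reflections.

The spectral curve \eqref{eqn:quintic} is smooth, since the discriminant is
square-free. It lies on the Hirzebruch surface $\bF_e$, in the class
$5H+\sigma f$, where $f$ is a fiber and $H$ is a section with $H^2=e$. This class
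is nef, with self-intersection $25e+10\sigma>0$. So the spectral curve is
connected, hence irreducible, and $\Gamma$ is transitive on the five pairs
$\pm e_i$.

Join $i$ to $j$ whenever $\Gamma$ contains the reflection in $e_i-e_j$ or
$e_i+e_j$. The resulting graph is connected. After changing the signs of some
$e_i$, the reflections along a spanning tree generate the group $\mathfrak S_5$ of
permutations of $e_1,\ldots,e_5$. Together with any further reflection, this group
generates $\mathsf W(D_5)$. It therefore suffices to find an element of $\Gamma$
sending some $e_i$ to $-e_i$.

Consider first $X_0$, and a small loop $\gamma$ around a zero of $R$. Near this
zero, $u$ and $m$ are units. Since $R=c(\sqrt m)c(-\sqrt m)$, there is a
holomorphic branch $\lambda_1$ of $\sqrt m$ such that $c(\lambda_1)$ has a simple
zero. By \eqref{eqn:ternary}, the rulings of the quadric $\lambda_1Q_1+Q_2$
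correspond to the square roots of $-u\,c(\lambda_1)$. So $\gamma$ fixes this
quadric and exchanges its rulings. For $(\eps,\nu)$ near the origin, the fibers
over $\gamma$ remain smooth, and the monodromy along $\gamma$ is unchanged. This
is the required element.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}
\label{sect:proof}

Let $\cM_h$ be the stack of quartic del Pezzo fibrations of height $h$. The fibers
are anticanonically polarized, so $\cM_h$ is algebraic and locally of finite type.
The nondegenerate fibrations form an open substack $\cM_h^\circ$, which is
irreducible by Theorem~\ref{theo:HT}. By Propositions~\ref{prop:X0}
and~\ref{prop:nondeg}, the stably rational threefold $X_0$ defines a point in the
closure of $\cM_h^\circ$.

Take a smooth chart of $\cM_h$ at this point. It has an irreducible component $W$
that contains a point representing $X_0$ and dominates $\cM_h^\circ$. By
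Theorem~\ref{theo:HT}, $W$ also contains a point representing a nondegenerate
fibration that is not stably rational. Let $B$ be the normalization of an
irreducible curve in $W$ through these two points, and let $\cX\ra B$ be the
induced family.

The general fiber is nondegenerate. In a smooth projective family, the stably
rational fibers are parametrized by a countable union of closed subsets \cite{NS}.
Hence the very general fiber is not stably rational. The fibers have $h^{2,0}=0$,
so their Picard rank is constant, as is their Euler characteristic. These equal
$2$ and $16-2h\le -12$. By Theorem~\ref{theo:alexeev}, no fiber is rational.

The last assertion follows from the irreducibility of $\cM_h^\circ$. \qed

\section{Proof of Theorem~\ref{theo:plane}}
\label{sect:plane}

A standard conic bundle over $\bP^2$ is determined up to birational equivalence by
its ramification data, that is, by the discriminant curve $\Delta$ and the double
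cover $\tilde\Delta\ra\Delta$ parametrizing components of degenerate fibers
\cite{AM}. We need two results of Hassett, Kresch, and Tschinkel, which we state
only for the plane.

\begin{theo}\cite[Sect.~5.4]{HKT-fam}
\label{theo:smoothing}
Let $(B,b_0)$ be a smooth pointed curve and $\cD\subset\bP^2\times B$ an
irreducible family of plane curves. Assume that $\cD_b$ is smooth for $b\ne b_0$,
that $\cD_{b_0}$ is nodal, and that its nodes are ordinary double points of $\cD$.
Let $\tilde\cD\ra\cD$ be a finite double cover, \'etale away from these points,
with $\tilde\cD$ smooth. Then over an \'etale neighborhood of $b_0$ there is a
smooth projective family of standard conic bundles $\cV_b\ra\bP^2$ with
ramification data $\tilde\cD_b\ra\cD_b$.
\end{theo}

\begin{theo}\cite[Thm.~1 and its proof]{HKT-conic}
\label{theo:verygeneral}
Let $\cR$ be an irreducible component of the space of \'etale double covers of
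reduced nodal plane curves of degree $d$. Suppose that $\cR$ contains a cover of a
reducible curve with smooth components that is nontrivial over each component.
Then the standard conic bundle associated with a very general point of $\cR$ is
not universally $\CH_0$-trivial.
\end{theo}

For $d\ge 6$, the hypothesis holds for every component whose general point is a
nontrivial cover. Indeed, by \cite{Beauville} there is one such component when $d$
is even. When $d$ is odd there are two, distinguished by the parity of the theta
characteristic obtained by twisting $\cO((d-3)/2)$ by the $2$-torsion line bundle
of the cover. Take two smooth transverse curves of degrees $3$ and $d-3$, choose a
nontrivial \'etale double cover of each, and glue these over the nodes. For odd
$d$, changing the gluing at one node changes the parity, and parity is constant in
families \cite{Harris}. So both components occur.

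\subsection{The special fiber}
We use the data of Section~\ref{sect:galois} with $e=1$, subject to
\eqref{eqn:degrees} and \eqref{eqn:generic}:
\begin{itemize}
\item for $d$ odd, take $n=d-2$, $\sigma=0$, and $\deg u=\deg v=1$;
\item for $d$ even, take $n=d-3$, $\sigma=1$, $\deg u=0$, and $\deg v=2$.
\end{itemize}
Then $c$ is a form of degree $d-2$ in $x,t_0,t_1$, and the degrees of $u,v,c$ have
the same parity. So \eqref{eqn:Z} defines a conic bundle over $\bP^2$. Its
discriminant is the curve $\Delta_0=C\cup D$ of degree $d$.

The point $t_0=t_1=0$ does not lie on $D$. It lies on $C$ only when $\sigma=1$,
and is then a smooth point because of the term $2^{n-1}sx^n$. Together with
Lemma~\ref{lemm:transverse}, this shows that $C$ and $D$ are smooth and transverse
in $\bP^2$. The cover $\tilde\Delta_0\ra\Delta_0$ is given over $C$ by
$\sqrt{x^2-m}$. Over $D$ it is given by $\sqrt{-uc}$ where $u\neq0$, and by
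$\sqrt{-vc}$ where $v\neq 0$. On both components it is branched exactly at
$C\cap D$.

\begin{prop}
\label{prop:CH0}
A standard conic bundle with ramification data $\tilde\Delta_0\ra\Delta_0$ is
universally $\CH_0$-trivial.
\end{prop}

\begin{proof}
The property is a birational invariant of smooth projective varieties. So we may
work with a smooth projective model $Y\ra\bP^1_t$ whose generic fiber is $Z$. It
has a section $\Sigma\simeq\bP^1$. Let $V\subset\bP^1$ be the open set over which
$Y$ is smooth. By Corollary~\ref{coro:H1} and specialization \cite{CTP}, every
fiber over a point of $V$ is universally $\CH_0$-trivial.

Let $L/\bC$ be a field extension. Any zero-cycle on $Y_L$ is rationally equivalent
to one supported over $V_L$. Working in each fiber, we may then move it to
$\Sigma_L$. Since $\CH_0(\Sigma_L)=\bZ$, the claim follows.
\end{proof}

\subsection{The family}
Let $f_0$ be an equation of $\Delta_0$ and $f_1$ a very general form of degree
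$d$. Consider
$$
\cD=\{f_0+\tau^2f_1=0\}\subset\bP^2\times B,
$$
where $B\subset\bA^1_\tau$ is a neighborhood of $0$ over which $\Delta_0$ is the
only singular fiber. The surface $\cD$ is irreducible. At each node of $\Delta_0$
it has an ordinary double point, locally $\bA^2/\{\pm1\}$. Thus $\cD$ is the coarse
space of a smooth Deligne--Mumford stack, proper over $B$, with stabilizers of
order two at these points.

The curve $\tilde\Delta_0$ is an \'etale double cover of the central fiber of this
stack. By proper base change \cite[App.~A]{ACV}, the cover extends after $B$ is
replaced by an \'etale neighborhood of $0$. The stabilizers act freely on its
fibers, so the extension $\tilde\cD$ is a smooth surface.
Theorem~\ref{theo:smoothing} now gives a smooth projective family $\cV\ra B$ of
standard conic bundles.

The fiber $\cV_0$ is universally $\CH_0$-trivial by Proposition~\ref{prop:CH0}.
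For very general $b$, the curve $\cD_b$ is a very general plane curve of degree
$d$. The cover $\tilde\cD_b$ is connected, since $\tilde\Delta_0$ is connected and
reduced. By Theorem~\ref{theo:verygeneral}, $\cV_b$ is not universally
$\CH_0$-trivial. \qed

\section{Limitations of the method}
\label{sect:limit}

The threefolds $X_0$ are smooth, but by \eqref{eqn:disc0} their discriminants are
not square-free. Some degeneracy is unavoidable in this approach. The group
$\mathsf W(D_5)$ contains an involution changing four signs, whose first
cohomology with coefficients in the Picard group is $(\bZ/2\bZ)^2$. So the generic
fiber of a nondegenerate fibration is never stably rational over $\bC(t)$. We do
not know whether a nondegenerate fibration of height at least $14$ can have stably
rational total space.

For $d=6$, the special fiber in Theorem~\ref{theo:plane} is birational to the
threefold $X_0$ of height $14$, and is stably rational. For $d\ge 7$ we do not
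know whether it is stably rational. The surface $Z$ then has at least seven
degenerate fibers. Theorem~\ref{theo:TZ} rests on the rationality of universal
torsors with a rational point, and this can fail for conic bundles with six or
more degenerate fibers \cite{STZ}. Finally, for odd $d$ the construction reaches
only one of the two families of conic bundles with smooth discriminant of degree
$d$.

\end{document}
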